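\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\isom}{\mathrm{ISO}}
\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\vr}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Prescribing the lattice isometries of $C_0(X)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oikhberg and Tursi proved that a closed, locally equicontinuous group of lattice isometries of $C_0(X)$, with $X$ locally compact Polish, is the full group of lattice isometries for some equivalent lattice norm, provided its orbits in $X$ are nowhere dense. We give a short proof, based on one explicit formula for the norm. The assumption on orbits is not needed. As a consequence, every closed subgroup of $S_\infty$ is the group of lattice isometries of a lattice renorming of $c_0$.
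\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The aim of this note is to give a simple way of renorming $C_0(X)$ so that its lattice isometries form a group chosen in advance. By a \emph{lattice isomorphism} we mean a linear bijection which preserves $\vee$ and $\wedge$. If it also preserves the norm, it is a \emph{lattice isometry}.

For Banach spaces, problems of this kind go back to Bellenot \cite{Be} and Jarosz \cite{Jar}, who constructed equivalent norms with only trivial isometries, first on separable spaces and then in general. Ferenczi and Galego \cite{FG} realized countable groups as isometry groups, and Ferenczi and Rosendal \cite{FR} did the same for many Polish groups. For lattices, Oikhberg and Tursi removed all non-trivial lattice isometries from separable AM-spaces in \cite{OT_AM}, and prescribed the group of lattice isometries of $C_0(X)$ in \cite{OT}. The main theorem of the latter paper is our subject.

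We follow the terminology of \cite{FR,OT}. The lattice isometries of a Banach lattice $E$ form a group $\isom(E)$, which carries the strong operator topology (SOT). A topological group $H$ is \emph{displayable} on $E$ if it is topologically isomorphic to a subgroup of $\isom(E)$ which equals $\isom(E,\tri{\cdot})$ for some equivalent lattice norm $\tri{\cdot}$.

Throughout, $X$ is a locally compact Polish space, $d$ is a compatible metric on $X$ (not necessarily complete), and $\|\cdot\|$ is the supremum norm. To state the theorem we need a classical fact (cf.\ \cite[Theorem 3.2.10]{MN}), whose proof we recall.

\begin{proposition}\label{p:form}
For every lattice isomorphism $T$ of $C_0(X)$ there are a homeomorphism $\phi$ of $X$ and a function $a:X\to(0,\infty)$ such that
\[
[Tx](t)=a(t)\,x(\phi(t)) \qquad (x\in C_0(X),\ t\in X).
\]
If $T$ preserves $\|\cdot\|$, then $a\equiv1$.
\end{proposition}

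\begin{proof}
The functional $x\mapsto[Tx](t)$ is positive and non-zero, so it is given by a Radon measure. It annihilates at least one of any two disjoint positive functions, hence the measure is supported at a single point $\phi(t)$. Let $a(t)$ be its mass, that is, the norm of the functional; this is $1$ if $T$ preserves $\|\cdot\|$. The map obtained in the same way from $T^{-1}$ is inverse to $\phi$. Finally, the sets $\{x\ne0\}$ form a base of $X$, and $\phi^{-1}(\{x\neq0\})=\{Tx\ne0\}$ is open. So $\phi$ is continuous, and by symmetry so is $\phi^{-1}$.
\end{proof}

Thus each $g\in\isom(C_0(X),\|\cdot\|)$ has the form $gx=x\circ\phi_g$, and $\phi_{g^{-1}}=\phi_g^{-1}$. A subgroup $G$ is called \emph{locally equicontinuous} if the family $\{\phi_g\}_{g\in G}$ is equicontinuous on each compact subset of $X$.

\begin{theorem}\label{t:main}
Let $X$ be a locally compact Polish space, and let $G$ be a locally equicontinuous subgroup of $\isom(C_0(X),\|\cdot\|)$ which is closed in the relative SOT. Given $C>1$, there is a lattice norm $\tri{\cdot}$ on $C_0(X)$ with
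\[
\|\cdot\|\le\tri{\cdot}\le C\|\cdot\|
\qquad\text{and}\qquad
\isom(C_0(X),\tri{\cdot})=G .
\]
\end{theorem}

This is \cite[Theorem 1.2]{OT}, without the hypothesis that all orbits of $G$ in $X$ are nowhere dense. In particular $X$ may have isolated points, as asked in \cite[Question 7.2]{OT}. For infinite $X$, the norm is
\[
\tri{x}=\max\Big\{\|x\|,\ \sup_{g\in G}\ \sum_{i=0}^\infty q^{i^2}\,|x(\phi_g(t_i))|\Big\},
\]
where $q>0$ is small and $(t_i)$ is any dense sequence of distinct points.

Two features of our proof come from \cite{OT}. One is the use of weighted sums of point evaluations along translates of a dense sequence. The other is the overall plan: show that an isometry has weight $1$, approximate it by members of $G$ on finite sets, and pass to the limit. The difference lies in the approximation. In \cite{OT}, orbit closures of tuples are labelled by different weights, and the labels are recovered by computing dual norms of combinations of point masses. Here a single sequence of weights suffices. We test the isometry on a sum of bumps of decreasing heights, and, as in the rearrangement inequality, the supremum over $G$ can be approached only by placing each weight on its own bump. No labelling or duality is required.

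Our norm adds the orbit of one measure to the dual unit ball and takes the solid convex hull. In this respect it is a dual relative of the ``pimple'' norms of \cite{Be,FG}, which add orbits of vectors to the unit ball. A maximum of the supremum norm and weighted sums of coordinates is also used on $c_0$ in \cite[Section 3]{FR}.

Section \ref{s:topology} contains two lemmas on equicontinuity. Theorem \ref{t:main} is proved in Section \ref{s:proof}, and applied in Section \ref{s:applications}. In Section \ref{s:question} we observe that equicontinuity cannot be omitted. All spaces are real.

\section{Topological preliminaries}\label{s:topology}

In this section $G$ is a locally equicontinuous subgroup of $\isom(C_0(X),\|\cdot\|)$. Since points have compact neighborhoods and $G$ is closed under inverses, every $s\in X$ has, for every $\vr>0$, an open neighborhood $U$ such that
\begin{equation}\label{eq:equi}
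\diam\phi_g(U)<\vr \quad\text{and}\quad \diam\phi_g^{-1}(U)<\vr \qquad\text{for all } g\in G.
\end{equation}

\begin{lemma}\label{l:thin}
Let $F\subset X$ be finite. Every point of $X$ has an open neighborhood $U$ which, for each $g\in G$, contains at most one point of $\phi_g(F)$.
\end{lemma}

\begin{proof}
Use \eqref{eq:equi}, with $\vr$ smaller than all distances between distinct points of $F$. Then $\phi_g^{-1}(U)$ contains at most one point of $F$.
\end{proof}

The next lemma is a variant of \cite[Lemma 2.4]{OT}; we prove it directly.

\begin{lemma}\label{l:sot}
Suppose $(g_n)\subset G$, $\phi$ is a homeomorphism of $X$, and $\phi_{g_n}\to\phi$ pointwise on a dense set $D$. Then $\|g_nx-x\circ\phi\|\to0$ for every $x\in C_0(X)$.
\end{lemma}

\begin{proof}
Write $\phi_n=\phi_{g_n}$. We first check that, for points $u_n,u\in X$,
\begin{equation}\label{eq:iff}
u_n\to u \iff \phi_n(u_n)\to\phi(u).
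\end{equation}
Fix $\vr>0$. Suppose $u_n\to u$. Take $U\ni u$ as in \eqref{eq:equi}, so small that also $\diam\phi(U)<\vr$, and pick $t\in D\cap U$. For large $n$,
\[
d(\phi_n(u_n),\phi(u))\le d(\phi_n(u_n),\phi_n(t))+d(\phi_n(t),\phi(t))+d(\phi(t),\phi(u))<3\vr .
\]
This proves one implication, and shows in particular that $\phi_n(u)\to\phi(u)$. Now suppose $\phi_n(u_n)\to\phi(u)$, and take $U\ni\phi(u)$ as in \eqref{eq:equi}. For large $n$, both $u_n$ and $u$ lie in $\phi_n^{-1}(U)$, so $d(u_n,u)<\vr$. Thus \eqref{eq:iff} holds, and the same argument applies to any subsequence of $(\phi_n)$.

If the lemma fails, then along a subsequence there are points $u_n$ with
\[
|x(\phi_n(u_n))-x(\phi(u_n))|\ge\vr
\]
for some fixed $\vr>0$. For each $n$, one of $\phi_n(u_n)$ and $\phi(u_n)$ lies in the compact set $\{|x|\ge\vr/2\}$. After passing to a further subsequence, one of these two sequences converges; write its limit as $\phi(u)$. In either case $u_n\to u$, by \eqref{eq:iff} or by the continuity of $\phi^{-1}$. But then both sequences converge to $\phi(u)$, which contradicts the continuity of $x$.
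\end{proof}

\section{Proof of Theorem \ref{t:main}: the norm and its isometries}\label{s:proof}

We assume that $X$ is infinite, as is any non-empty space satisfying the hypotheses of \cite{OT}. For finite $X$, see Remark \ref{r:finite}.

Fix a dense sequence $t_0,t_1,\ldots$ of distinct points of $X$. Choose $q\in(0,1/5]$ with $1/(1-q)\le C$, and put $c_i=q^{i^2}$. Then $1=c_0>c_1>\cdots$, $\sum_i c_i\le C$, and
\begin{equation}\label{eq:tail}
\sum_{i>k}c_i\le c_k\,q^{2k}\,\frac{q}{1-q}\le 2^{-k-2}c_k \qquad (k\ge0).
\end{equation}
For $x\in C_0(X)$ define
\[
\rho(x)=\sum_{i=0}^\infty c_i|x(t_i)|,
\qquad
\tri{x}=\max\Big\{\|x\|,\ \sup_{g\in G}\rho(gx)\Big\}.
\]
Each map $x\mapsto\rho(gx)$ is a lattice seminorm bounded by $C\|\cdot\|$. Hence $\tri{\cdot}$ is a lattice norm, and $\|\cdot\|\le\tri{\cdot}\le C\|\cdot\|$. As $G$ is a group, its members preserve $\tri{\cdot}$.

For the reverse inclusion, fix $T\in\isom(C_0(X),\tri{\cdot})$, and write $Tx=a\cdot(x\circ\phi)$ as in Proposition \ref{p:form}.

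Call an open set \emph{$n$-thin} if, for each $g\in G$, it contains at most one of the points $\phi_g(t_0),\ldots,\phi_g(t_n)$. By Lemma \ref{l:thin}, all sufficiently small open neighborhoods of a given point are $n$-thin. For an open set $U\ni s$, a \emph{bump at $s$ in $U$} is a function $x\in C_0(X)$ which vanishes off $U$ and satisfies $0\le x\le1=x(s)$. Bumps exist by Urysohn's lemma.

\begin{lemma}\label{l:weight}
The operator $T$ preserves $\|\cdot\|$. Consequently, $Tx=x\circ\phi$.
\end{lemma}

\begin{proof}
Fix $t\in X$ and $n\ge1$, and let $x$ be a bump at $\phi(t)$ in an $n$-thin set. For any $g\in G$, at most one of the terms of $\rho(gx)$ with $i\le n$ is non-zero, and that term is at most $1$. Therefore
\[
a(t)=[Tx](t)\le\tri{Tx}=\tri{x}\le1+\sum_{i>n}c_i .
\]
Letting $n\to\infty$ gives $a\le1$, so $T$ is a contraction for $\|\cdot\|$. The same applies to $T^{-1}$. Thus $T$ preserves $\|\cdot\|$, and $a\equiv1$ by Proposition \ref{p:form}.
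\end{proof}

\begin{lemma}\label{l:approx}
For every $n\ge1$ there is $g\in G$ such that $d(\phi_g(t_i),\phi(t_i))<1/n$ for $0\le i\le n$.
\end{lemma}

\begin{proof}
Choose pairwise disjoint $n$-thin sets $U_i\ni\phi(t_i)$, $0\le i\le n$, of diameter less than $1/n$. Let $x_i$ be a bump at $\phi(t_i)$ in $U_i$, and set
\[
x=\sum_{i=0}^n2^{-i}x_i,\qquad A=\sum_{i=0}^n2^{-i}c_i .
\]
By Lemma \ref{l:weight}, $[Tx](t_i)=2^{-i}$ for $i\le n$. Hence
\[
\tri{x}=\tri{Tx}\ge\rho(Tx)\ge A>1=\|x\| .
\]
It follows that $\sup_{g\in G}\rho(gx)\ge A$, so we can pick $g\in G$ with
\begin{equation}\label{eq:almost}
\rho(gx)>A-2^{-n-2}c_n .
\end{equation}
Put $s_i=\phi_g(t_i)$. It suffices to show that $s_i\in U_i$ for all $i\le n$.

If not, let $k\le n$ be the first index with $s_k\notin U_k$. For $i<k$, the $n$-thin set $U_i$ contains $s_i$, so it does not contain $s_k$. Thus $s_k\notin U_0\cup\dots\cup U_k$, and we have
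\[
x(s_i)\le2^{-i}\ \ (i<k),\qquad x(s_k)\le2^{-k-1},\qquad x(s_i)\le1\ \ (i>k).
\]
Together with \eqref{eq:tail}, this yields
\begin{align*}
\rho(gx)=\sum_{i=0}^\infty c_i\,x(s_i)
&\le\sum_{i<k}2^{-i}c_i+2^{-k-1}c_k+2^{-k-2}c_k\\
&=\sum_{i\le k}2^{-i}c_i-2^{-k-2}c_k
\ \le\ A-2^{-n-2}c_n ,
\end{align*}
contrary to \eqref{eq:almost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
It remains to show that $T\in G$. Lemma \ref{l:approx} provides $(g_n)\subset G$ with $\phi_{g_n}(t_i)\to\phi(t_i)$ for every $i$. By Lemmas \ref{l:sot} and \ref{l:weight}, $g_n\to T$ in the SOT, and $T\in\isom(C_0(X),\|\cdot\|)$. Since $G$ is closed in that group, $T\in G$.
\end{proof}

\begin{remark}\label{r:finite}
If $X$ has at most one point, the supremum norm already works. If $X=\{t_0,\ldots,t_m\}$ with $m\ge1$, stop all sums at $i=m$, and take $n=m$ and singletons as the thin sets. The proof of Lemma \ref{l:weight} then gives $a\equiv1$, and that of Lemma \ref{l:approx} gives $\phi=\phi_g$ for some $g\in G$.
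\end{remark}

\section{Applications of Theorem \ref{t:main}}\label{s:applications}

With no restriction on orbits, the theorem applies to all closed groups of isometries of $(X,d)$. Let $\mathrm{Iso}(X,d)$ be the group of surjective isometries, with the topology of pointwise convergence. It is a metrizable topological group.

\begin{corollary}\label{c:iso}
Every closed subgroup $H$ of $\mathrm{Iso}(X,d)$ is displayable on $C_0(X)$.
\end{corollary}

\begin{proof}
The formula $\lambda(h)x=x\circ h^{-1}$ defines an injective homomorphism from $H$ to $\isom(C_0(X),\|\cdot\|)$. Its range is locally equicontinuous, and $\lambda$ is continuous by Lemma \ref{l:sot}. Suppose a net $\lambda(h_\alpha)$ converges in the SOT to a lattice isometry $T:x\mapsto x\circ\phi$. Testing on bumps shows that $h_\alpha^{-1}\to\phi$ pointwise. So the bijection $\phi$ preserves $d$, and belongs to $H$. Hence $T=\lambda(\phi^{-1})$ and $h_\alpha\to\phi^{-1}$. This shows that $\lambda(H)$ is relatively closed and that $\lambda^{-1}$ is continuous. Theorem \ref{t:main} completes the proof.
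\end{proof}

\begin{corollary}\label{c:groups}
\begin{enumerate}
\item Every closed subgroup of the infinite symmetric group $S_\infty$ is displayable on $c_0$.
\item A locally compact Polish group $H$, and each of its closed subgroups, is displayable on $C_0(H)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Corollary \ref{c:iso} to $\N$ with the discrete metric. For (2), the Birkhoff--Kakutani theorem \cite[Theorem 9.1]{Kechris} gives a compatible left-invariant metric $d$ on $H$. If the left translations by $h_\alpha$ converge pointwise to a map $f$, then $h_\alpha\to f(e)$, and $f$ is the left translation by $f(e)$. Thus $H$ embeds as a closed topological subgroup of $\mathrm{Iso}(H,d)$, and Corollary \ref{c:iso} applies.
\end{proof}

Part (1) settles the case of $c_0$ singled out in \cite[Question 7.2]{OT}. It is a lattice counterpart of the display of $\{-1,1\}\times H$ on $c_0$, for closed $H\subset S_\infty$, in \cite{FR}. Part (2) sharpens \cite[Corollary 5.4]{OT}, which uses the space $C_0(Z\times[0,1])$ for an auxiliary metric space $Z$.

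\section{A question for further study}\label{s:question}

\begin{question}
Which closed subgroups of $\isom(C_0(X),\|\cdot\|)$, beyond the locally equicontinuous ones, satisfy the conclusion of Theorem \ref{t:main}?
\end{question}

Not all of them do, as an averaging argument of the kind used for convex transitive groups in \cite[Section 2]{FR} shows. Let $X$ be the circle, and let $G$ be the closed subgroup given by the orientation preserving homeomorphisms. Suppose $\|x\|=1$, and fix $m$ disjoint arcs. There are $g_1,\ldots,g_m\in G$ such that $g_j|x|\ge1-1/m$ off the $j$-th arc. The average of these functions is at least $(1-1/m)^2\mathbf 1$, while $|x|\le\mathbf 1$. As $m$ is arbitrary, every $G$-invariant lattice norm satisfies $\tri{x}=\tri{\mathbf 1}$. Such a norm is therefore a multiple of $\|\cdot\|$, and is preserved by reflections as well.

\end{document}
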